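\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Mu}{\operatorname{Mu}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\dn}{^{\downarrow}}
\renewcommand{\phi}{\varphi}

\title{Inverse enlargements and stable isomorphism\\ of Morita equivalent inverse semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Funk, Lawson and Steinberg showed that four notions of Morita equivalence for inverse semigroups coincide. We add two more, both of which stay inside the class of inverse semigroups. First, two inverse semigroups are Morita equivalent if and only if a third inverse semigroup is an enlargement of both. This answers a question of those authors and proves their conjecture, without its hypothesis of directedness and without the Axiom of Choice. Second, they are Morita equivalent if and only if they are stably isomorphic, and every equivalence biset comes from a stable isomorphism. We determine the least possible size of a stabilization: it is countable for countable inverse monoids, but the continuum is needed for countable inverse semigroups in general.
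\end{abstract}

\section{Introduction}\label{intro}

Morita equivalence, which originates in ring theory \cite{Morita}, compares two objects through their categories of modules. Much of its usefulness comes from theorems that move this comparison inside a single object of the same kind. For $C^*$-algebras there are two such theorems, both due to Brown, Green and Rieffel \cite{BGR}. The first says that strongly Morita equivalent algebras are full corners of a common algebra. The second says that, if they are $\sigma$-unital, they become isomorphic after tensoring with the compact operators. The second theorem also has a version for ample groupoids \cite{CRS}. In this paper we prove analogues of both for inverse semigroups.

All semigroups are non-empty, and none is assumed to have a zero or an identity. We write $s^*$ for the inverse of an element of an inverse semigroup $S$, and $E(S)$ for its semilattice of idempotents. Our reference for the basic theory is \cite{L2}. Following Steinberg \cite{S}, an \emph{$(S,T)$-equivalence biset} for inverse semigroups $S$ and $T$ is a set $X$ with commuting actions of $S$ on the left and $T$ on the right, together with surjections $\langle-,-\rangle\colon X\times X\to S$ and $[-,-]\colon X\times X\to T$ satisfying
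\begin{gather*}
\langle sx,y\rangle=s\langle x,y\rangle,\qquad \langle y,x\rangle=\langle x,y\rangle^*,\qquad \langle x,x\rangle x=x,\\
[x,yt]=[x,y]t,\qquad [y,x]=[x,y]^*,\qquad x[x,x]=x,\\
\langle x,y\rangle z=x[y,z].
\end{gather*}
A semigroup $W$ is an \emph{enlargement} of a subsemigroup $S$ if $SWS=S$ and $WSW=W$ \cite{L1}. We also use the term when $S$ is only isomorphic to such a subsemigroup.

The main theorem of Funk, Lawson and Steinberg \cite{FLS} is that the following conditions on inverse semigroups $S$ and $T$ are equivalent:
\begin{enumerate}
\item there is an $(S,T)$-equivalence biset;
\item their classifying toposes are equivalent;
\item their categories of unitary actions are equivalent;
\item some ordered groupoid is an enlargement of both of their inductive groupoids.
\end{enumerate}
We then call $S$ and $T$ \emph{Morita equivalent}, and we shall work with the first condition. None of the four conditions takes place inside an inverse semigroup. We now describe two that do.

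\medskip\noindent
{\bf 5. Inverse enlargement equivalence}
\medskip

A \emph{joint inverse enlargement} of $S$ and $T$ is an inverse semigroup that is an enlargement of both. Its existence implies Morita equivalence \cite{S}. In the other direction, Lawson's theorem on semigroups with local units \cite{L3} provides a \emph{regular} joint enlargement, by means of the Axiom of Choice \cite[Theorem~4.1]{FLS}.

Remark~4.2 of \cite{FLS} asks whether the joint enlargement can be taken to be inverse. Its authors expect that in general it cannot. They conjecture that it can when $S$ and $T$ are \emph{directed}, that is, when any two idempotents have an upper bound. Their Remark~4.3 raises the problem of avoiding choice. Earlier, Steinberg had suspected that some Morita equivalent inverse semigroups are not even connected by a finite zigzag of inverse enlargements (see the end of the arXiv version of \cite{S}). The question has a positive answer for monoids \cite{S}, and there is a similar theorem for the different Morita theory of pseudogroups \cite{LR}.

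We shall prove the following.
\begin{itemize}
\item Any two Morita equivalent inverse semigroups have a joint inverse enlargement. It is built from an equivalence biset without the Axiom of Choice (Theorem~\ref{joint}).
\item If $S$ and $T$ are finite, it has at most $4\max(|S|,|T|)$ elements, and the constant $4$ cannot be lowered (Proposition~\ref{finite}).
\end{itemize}

\medskip\noindent
{\bf 6. Stable equivalence}
\medskip

A \emph{stabilization} for a class of inverse semigroups assigns to each member $S$ an enlargement $K(S)$, in such a way that $S$ and $T$ are Morita equivalent exactly when $K(S)\cong K(T)$. As for $C^*$-algebras, some restriction on size is needed. For an infinite cardinal $\lambda$, call $S$ \emph{$\lambda$-small} if $E(S)$ has a cofinal subset of cardinality less than $\lambda$. Thus inverse monoids and finite inverse semigroups are $\aleph_0$-small, and an inverse semigroup of cardinality at most $\mu$ is $\mu^+$-small. Throughout, $\mu$ is an infinite cardinal and $\mu^{<\lambda}=\sup_{\kappa<\lambda}\mu^\kappa$.

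We shall prove the following.
\begin{itemize}
\item The $\lambda$-small inverse semigroups have a stabilization $K_\lambda$ by inverse semigroups, with $|K_\lambda(S)|\le\mu^{<\lambda}$ whenever $|S|\le\mu$. Every equivalence biset between $S$ and $T$ is induced by an isomorphism between $K_\lambda(S)$ and $K_\lambda(T)$ (Theorem~\ref{stable}).
\item For all $\lambda\le\mu^+$ the bound $\mu^{<\lambda}$ is the least possible, even among stabilizations whose values need not be inverse (Corollary~\ref{optimal}). In particular, countable inverse semigroups have a stabilization of size at most $2^{\aleph_0}$, and no smaller cardinal will do.
\end{itemize}

Several of our tools are borrowed. The linking semigroupoid of a biset appears in the proof of \cite[Theorem~4.4]{FLS}. We construct it from the rank-one maps of Uchimura \cite{U}, and Lemma~\ref{isometry} is also in his paper. Turning a category into a semigroup by means of sandwich elements is Lawson's method of consolidation \cite{L3}. Afara and Lawson \cite{AL}, building on work of McAlister, obtain all inverse semigroups Morita equivalent to a given one as maximum inverse images of orthodox Rees matrix semigroups, whose sandwich entries satisfy $p_{uv}p_{vw}\le p_{uw}$. Our starting point is that this inequality comes for free when the sandwich elements of a linking semigroupoid are placed on the edges of a tree.

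Joint enlargements are treated in \S\ref{sec:joint} and stabilizations in \S\ref{sec:stable}. In \S\ref{sec:comp} we identify the Picard group of $S$ with the outer automorphism group of $K_\lambda(S)$. We also show that a joint inverse enlargement cannot in general be kept directed, or $E$-unitary.

\section{Joint inverse enlargements exist}\label{sec:joint}

Nothing in this section uses the Axiom of Choice.

\subsection{Preliminaries on bisets and semigroupoids}\label{prelim}

In an $(S,T)$-equivalence biset we have $[xt,y]=t^*[x,y]$. The elements $\langle x,x\rangle$ are exactly the idempotents of $S$, and the elements $[x,x]$ are exactly those of $T$ \cite[Proposition~2.3]{S}. A \emph{biset over $T$} will mean an $(S,T)$-equivalence biset for some inverse semigroup $S$. An \emph{isometry} of bisets over $T$ is a bijection that preserves $[-,-]$. We regard $T$ as a biset over itself, with $\langle s,t\rangle=st^*$ and $[s,t]=s^*t$.

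\begin{lemma}\label{isometry}
Let $X$ and $X'$ be bisets over $T$.
\begin{enumerate}
\item If $x,y\in X$ and $[x,x]=[x,y]=[y,y]$, then $x=y$.
\item If families $(x_a)$ and $(x'_a)$ exhaust $X$ and $X'$, and $[x_a,x_b]=[x'_a,x'_b]$ for all $a,b$, then $x_a\mapsto x'_a$ is a well-defined isometry.
\item Every isometry is $T$-equivariant.
\end{enumerate}
The left-right duals of these statements also hold.
\end{lemma}

\begin{proof}
(1) We have $x=x[x,y]=\langle x,x\rangle y$, and symmetrically $y=\langle y,y\rangle x$. Hence $x=\langle x,x\rangle\langle y,y\rangle x=\langle y,y\rangle\langle x,x\rangle x=y$.

(2) By (1), $x_a=x_b$ if and only if $x'_a=x'_b$.

(3) If $f$ is an isometry, apply (1) to $f(xt)$ and $f(x)t$. All three inner products equal $t^*[x,x]t$.
\end{proof}

A \emph{semigroupoid} $\cM$ consists of a set of objects, disjoint sets of arrows $\cM_{ij}$, and associative products $\cM_{ij}\times\cM_{jk}\to\cM_{ik}$. It is \emph{inverse} if each $a\in\cM_{ij}$ has a unique inverse $a^*\in\cM_{ji}$. Adjoining a zero, as the value of the undefined products, turns an inverse semigroupoid into an inverse semigroup. The usual facts therefore carry over. In particular, a regular semigroupoid whose idempotents commute is inverse, and the natural partial order is compatible with products and inverses.

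We call an inverse semigroupoid \emph{linking} if its sets $\cM_{ij}$ are non-empty and $\cM_{ij}\cM_{jk}=\cM_{ik}$ for all $i,j,k$. Each $\cM_{ij}$ is then an $(\cM_{ii},\cM_{jj})$-equivalence biset, with $\langle x,y\rangle=xy^*$ and $[x,y]=x^*y$. Two sources of examples will be used.

First, let an inverse semigroup $U$ be an enlargement of each of its inverse subsemigroups $S_i$. Then disjoint copies of the sets $S_iUS_j$ form a linking semigroupoid, because $US_jU=U$. So a joint inverse enlargement $U$ of $S$ and $T$ gives an equivalence biset $SUT$. Taking $T=U$ shows that every idempotent of $U$ is $\cD$-related to an idempotent of $S$. Recall that $\cD$-related idempotents have isomorphic principal order ideals $e\dn$. Note also that for any enlargement $W$ of $S$, inverse or not,
\begin{equation}\label{corner}
eWe=eSe\qquad(e\in E(S)).
\end{equation}
Thus $E(S)$ is an order ideal of $E(W)$.

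Second, the \emph{Munn semigroup} $\Mu(P)$ of a meet-semilattice $P$ is the inverse semigroup of all isomorphisms between principal ideals of $P$. We identify $E(\Mu(P))$ with $P$.

\begin{lemma}\label{munn}
If two meet-semilattices have the same principal ideals up to isomorphism, then their Munn semigroups are Morita equivalent.
\end{lemma}

\begin{proof}
Call the semilattices $P_1$ and $P_2$. Let $\cM_{ij}$ consist of the isomorphisms from a principal ideal of $P_j$ onto one of $P_i$. Under composition of partial maps these form an inverse semigroupoid. Given $a\in\cM_{ik}$, the hypothesis provides $b\in\cM_{jk}$ with the same domain as $a$, and then $a=(ab^*)b$. So $\cM$ is linking.
\end{proof}

Now let $(X_i)$ be a family in which $X_i$ is an $(S_i,T)$-equivalence biset. For $x\in X_i$ and $y\in X_j$ define
\[
\theta_{x,y}\colon X_j\to X_i,\qquad \theta_{x,y}(z)=x[y,z].
\]
Let $\cL_{ij}$ be the set of these maps, tagged by the pair $(i,j)$.

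\begin{lemma}\label{linking}\mbox{}
\begin{enumerate}
\item $\cL$ is a linking semigroupoid under composition. The action of $S_i$ on $X_i$ is an isomorphism $S_i\to\cL_{ii}$ that takes $\langle x,y\rangle$ to $\theta_{x,y}$.
\item If $X_o=T$ for some index $o$, then $\cL_{io}$ is isomorphic to $X_i$ as an $(S_i,T)$-equivalence biset.
\item If $\cM$ is a linking semigroupoid, $T=\cM_{oo}$ and $X_i=\cM_{io}$, then left multiplication is an isomorphism $\cM\to\cL$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\theta_{x,y}\theta_{z,w}=\theta_{x[y,z],w}$, so $\cL$ is a semigroupoid. For $x,y\in X_i$, the map $\theta_{x,y}$ is the action of $\langle x,y\rangle$. This gives a surjective homomorphism $S_i\to\cL_{ii}$. If $s$ and $s'$ act in the same way, then $s\langle x,y\rangle=s'\langle x,y\rangle$ for all $x,y$. Hence $s=s's^*s\le s'$, and by symmetry $s=s'$. So $S_i\cong\cL_{ii}$, and idempotents commute in $\cL$. Next,
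\[
\theta_{x,y}\theta_{y,x}\theta_{x,y}=\theta_{x[y,y][x,x],y}=\theta_{x[y,y],y}=\theta_{x,y},
\]
so $\cL$ is inverse and $\theta_{x,y}^*=\theta_{y,x}$. Finally, given $\theta_{x,w}\in\cL_{ik}$, take $y,z\in X_j$ with $[y,z]=[x,x]$. Then $\theta_{x,w}=\theta_{x,y}\theta_{z,w}$.

(2) For $x\in X_i$ let $\rho_x=\theta_{x,[x,x]}$, which is the map $t\mapsto xt$. Since $\theta_{x,t}=\rho_{xt^*}$, these maps exhaust $\cL_{io}$. The adjoint is $\rho_x^*(z)=[x,z]$. Hence $\rho_x^*\rho_y$ is the action of $[x,y]$, and $\rho_x\rho_y^*=\theta_{x,y}$. Now apply Lemma~\ref{isometry} and its dual.

(3) Every $a\in\cM_{ij}$ has the form $xy^*$ with $x\in X_i$ and $y\in X_j$, and $xy^*$ acts as $\theta_{x,y}$. If $a$ and $a'$ act in the same way on $X_j$, then $au=a'u$ for all $u\in\cM_{jo}\cM_{oj}=\cM_{jj}$. As in (1), this gives $a=a'$.
\end{proof}

Conjugation by isometries $f_i\colon X_i\to X'_i$ carries $\theta_{x,y}$ to $\theta_{f_i(x),f_j(y)}$. So the semigroupoid $\cL$ depends only on the isometry classes of the $X_i$. In particular, an isometry $f$ from an $(S,T)$-equivalence biset to an $(S',T)$-equivalence biset induces an isomorphism $S\to S'$, along which $f$ is an isomorphism of equivalence bisets.

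\subsection{Gluing along a tree}

Let $\cN$ be a linking semigroupoid whose objects are the vertices of a tree. A \emph{labelling} of the tree assigns to each ordered pair $(u,v)$ of adjacent vertices an arrow $p_{uv}\in\cN_{uv}$, with $p_{vu}=p_{uv}^*$.

\begin{proposition}\label{glue}
Every labelling determines an inverse semigroup $U$ and a surjection $\pi$ from the set of arrows of $\cN$ onto $U$, with the following properties.
\begin{enumerate}
\item $\pi$ preserves inverses and all products defined in $\cN$, and is injective on each $\cN_{uv}$.
\item $U$ is an enlargement of each $U_v=\pi(\cN_{vv})$, and $U_uUU_v=\pi(\cN_{uv})$.
\end{enumerate}
\end{proposition}

\begin{proof}
We calculate in the inverse monoid obtained by adjoining a zero and an identity to $\cN$. For arbitrary vertices $u,v$, let $p_{uv}$ be the product of the labels along the geodesic from $u$ to $v$, so that $p_{vv}=1$. If $m$ is the median of the vertices $u,v,w$, then
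\begin{equation}\label{mcalister}
p_{uv}p_{vw}=p_{um}(p_{mv}p_{mv}^*)p_{mw}\le p_{um}p_{mw}=p_{uw}.
\end{equation}
Let $R$ be the set of all arrows of $\cN$, with the product
\[
a\circ b=a\,p_{vw}\,b\qquad(a\in\cN_{uv},\ b\in\cN_{wx}).
\]
This product is associative and agrees with that of $\cN$ where the latter is defined. Hence $a^*$ is an inverse of $a$ in $R$, and $R$ is regular.

We claim that $a\in\cN_{uv}$ is idempotent in $R$ if and only if $a\le p_{uv}$. If $ap_{vu}a=a$, then $a^*=(a^*a)p_{vu}(aa^*)\le p_{vu}$, so $a\le p_{uv}$. Conversely, if $a\le p_{uv}$, then $a^*=a^*ap_{vu}$, so $ap_{vu}a=aa^*a=a$. This proves the claim. If $a\le p_{uv}$ and $b\le p_{wx}$, then \eqref{mcalister} gives
\[
a\circ b\le p_{uv}p_{vw}p_{wx}\le p_{ux}.
\]
So the idempotents of $R$ form a subsemigroup, that is, $R$ is orthodox.

On an orthodox semigroup, the relation $\gamma$ of having the same set of inverses is a congruence with inverse quotient \cite[Theorems~6.2.4 and~6.2.5]{H}. Put $U=R/\gamma$, and let $\pi$ be the quotient map. It preserves inverses and the products of $\cN$. Suppose that $a,b\in\cN_{uv}$ and $a\mathrel{\gamma}b$. Then $a^*$ is an inverse of $b$ in $R$. The products that express this are defined in $\cN$, where inverses are unique. Hence $a=b$, which proves (1).

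In $R$ we have $\cN_{uu}\circ R\circ\cN_{vv}=\cN_{uv}$, since $a=(aa^*)a(a^*a)$. We also have $R\circ\cN_{vv}\circ R=R$, since $\cN_{uw}=\cN_{uv}\cN_{vv}\cN_{vw}$. Applying $\pi$ gives (2).
\end{proof}

\subsection{Morita equivalence and inverse enlargement equivalence}

\begin{theorem}\label{joint}
Two inverse semigroups $S$ and $T$ are Morita equivalent if and only if they have a joint inverse enlargement. More precisely, for each $(S,T)$-equivalence biset $X$ there is a joint inverse enlargement $U$ such that $SUT\cong X$ and $U$ is the image of a disjoint union of $S$, $T$ and two copies of $X$.
\end{theorem}

\begin{proof}
We saw in \S\ref{prelim} that a joint inverse enlargement gives an equivalence biset. Conversely, apply Lemma~\ref{linking} to the two bisets $X_1=X$ and $X_2=T$. The result is a linking semigroupoid $\cL$ with $\cL_{11}\cong S$, $\cL_{22}\cong T$, $\cL_{12}\cong X$ and $\cL_{21}=\cL_{12}^*$. Join its two objects by an edge, take any one element of $\cL_{12}$ as the label $p_{12}$, and apply Proposition~\ref{glue}.
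\end{proof}

When $S$ and $T$ have zeros, one can take the label to be zero, and then $U$ is just $\cL$ with its four zeros identified. The gluing argument is needed only for semigroups without zero.

\begin{proposition}\label{finite}
Finite Morita equivalent inverse semigroups $S$ and $T$ have a joint inverse enlargement $U$ with
\[
|U|\le\bigl(\sqrt{|S|}+\sqrt{|T|}\bigr)^2\le 4\max(|S|,|T|).
\]
The constant $4$ cannot be replaced by a smaller one.
\end{proposition}

\begin{proof}
In the semigroupoid $\cL$ above, call idempotents $e$ and $f$ equivalent if $e=a^*a$ and $f=aa^*$ for some arrow $a$. The number $h_D$ of such arrows depends only on the equivalence class $D$ of $e$ and $f$. Suppose that $D$ has $m_D$ members in $S$ and $n_D$ members in $T$. Then
\[
|S|=\sum_D m_D^2h_D,\qquad |T|=\sum_D n_D^2h_D,\qquad |X|=\sum_D m_Dn_Dh_D.
\]
The Cauchy--Schwarz inequality gives $|X|\le\sqrt{|S||T|}$, and the bound follows from $|U|\le|S|+|T|+2|X|$.

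For the last assertion, associate with a simple graph the semilattice consisting of a zero, the vertices and the edges, ordered by incidence. If the graph has $v$ vertices and $e$ edges, its Munn semigroup has $1+v^2+2e^2$ elements. Let $S$ and $T$ arise in this way from the complete bipartite graphs $K_{k^2,k^2}$ and $K_{k,k^3}$. They are Morita equivalent by Lemma~\ref{munn}, and each has $(2+o(1))k^8$ elements.

Let $U$ be any joint inverse enlargement. Call an idempotent of $U$ an edge if its principal ideal has four elements. Every edge of $U$ is $\cD$-related to an edge of $S$. So the edges lie in a single $\cD$-class, whose maximal subgroups have order $2$. An edge belonging to both $S$ and $T$ lies above one of the $k$ vertices on the small side of $K_{k,k^3}$, and each of these lies below at most $k^2$ edges of $S$. Thus $S$ and $T$ share at most $k^3$ edges, and
\[
|U|\ge2(2k^4-k^3)^2=(8-o(1))k^8.\qedhere
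\]
\end{proof}

\section{Stable isomorphism}\label{sec:stable}

From now on we use the Axiom of Choice freely. Fix an infinite cardinal $\lambda$. The plan is to collect all small bisets over $T$ into one semigroupoid, and to glue it along a tree that has all the symmetries of that semigroupoid.

\subsection{Saturated semigroupoids}

A \emph{block} over $T$ is an $(S,T)$-equivalence biset in which $S$ is $\lambda$-small.

\begin{lemma}\label{count}
If $|T|\le\mu$, then each block over $T$ has at most $\mu^{<\lambda}$ elements, and there are at most $\mu^{<\lambda}$ isometry classes of blocks over $T$.
\end{lemma}

\begin{proof}
Let $X$ be a block, with left semigroup $S$. Choose a cardinal $\kappa<\lambda$ and elements $x_i\in X$, for $i<\kappa$, such that the idempotents $\langle x_i,x_i\rangle$ are cofinal in $E(S)$. If $\langle x,x\rangle\le\langle x_i,x_i\rangle$, then $x=\langle x_i,x_i\rangle x=x_i[x_i,x]$. So the elements $x_it$ exhaust $X$, and $|X|\le\kappa\mu$.

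Since $[x_it,x_jt']=t^*[x_i,x_j]t'$, Lemma~\ref{isometry} shows that the matrix $([x_i,x_j])$ determines $X$ up to isometry. For each $\kappa<\lambda$ there are at most $\mu^{<\lambda}$ such matrices. Both assertions now follow from $\lambda\le\mu^{<\lambda}$.
\end{proof}

Let $\cM$ be a linking semigroupoid in which every $\cM_{ii}$ is $\lambda$-small. We say that $\cM$ is \emph{saturated at} an object $o$ if every block over $\cM_{oo}$ is isometric to $\cM_{io}$ for exactly one object $i$.

\begin{lemma}\label{saturated}\mbox{}
\begin{enumerate}
\item For each $\lambda$-small $T$ there is a linking semigroupoid $\cM(T)$ that is saturated at an object $o$ with $\cM(T)_{oo}=T$. If $|T|\le\mu$, it has at most $\mu^{<\lambda}$ arrows.
\item If $\cM$ and $\cM'$ are saturated at $o$ and $o'$, then every isomorphism $\cM_{oo}\to\cM'_{o'o'}$ extends to an isomorphism $\cM\to\cM'$.
\item If $\cM$ is saturated at one object, then it is saturated at every object.
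\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose one block $X_i$ from each isometry class, with $X_o=T$, and apply Lemma~\ref{linking}. The bound follows from Lemma~\ref{count}, because $|\cL_{ij}|\le|X_i||X_j|$.

(2) Identify $\cM_{oo}$ with $\cM'_{o'o'}$. Saturation gives a bijection $i\mapsto i'$ of objects, with $o\mapsto o'$, and isometries $f_i\colon\cM_{io}\to\cM'_{i'o'}$. We take $f_o$ to be the identity. By Lemma~\ref{linking}(3), conjugation by the $f_i$ is the required isomorphism.

(3) We first show that, for any objects $i,j,o,k$ of any linking semigroupoid,
\begin{equation}\label{transfer}
\cM_{io}\text{ is isometric to }\cM_{jo}\iff\cM_{ik}\text{ is isometric to }\cM_{jk}.
\end{equation}
Let $f\colon\cM_{io}\to\cM_{jo}$ be an isometry. As $x$ ranges over $\cM_{io}$ and $y$ over $\cM_{ok}$, the elements $xy$ exhaust $\cM_{ik}$ and the elements $f(x)y$ exhaust $\cM_{jk}$. Moreover,
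\[
(f(x)y)^*f(x')y'=y^*x^*x'y'=(xy)^*x'y'.
\]
Lemma~\ref{isometry} now gives one implication in \eqref{transfer}, and the other is symmetric.

Suppose that $\cM$ is saturated at $o$, and let $Z$ be a block over $\cM_{kk}$. By \eqref{transfer}, at most one $\cM_{ik}$ is isometric to $Z$. To find one, apply Lemma~\ref{linking} to the family consisting of all the $\cM_{ik}$ together with $Z$. This extends $\cM$ to a linking semigroupoid $\cM^+$ with one new object $z$, in which $\cM^+_{zk}$ is isometric to $Z$ and $\cM^+_{zz}$ is $\lambda$-small. Then $\cM^+_{zo}$ is a block over $\cM_{oo}$, so it is isometric to some $\cM_{io}$. By \eqref{transfer}, applied in $\cM^+$, the block $Z$ is isometric to $\cM_{ik}$.
\end{proof}

\subsection{Morita equivalence and stable equivalence}

Let $\cM$ be a linking semigroupoid. Form the connected graph whose vertices are the objects of $\cM$, with a separate oriented edge from $j$ to $i$ for each arrow $a\in\cM_{ij}$. Let $\Gamma$ be its universal covering tree, and write $\bar v$ for the object below a vertex $v$ of $\Gamma$. The sets
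\[
\cN_{uv}=\{u\}\times\cM_{\bar u\bar v}\times\{v\}
\]
form a linking semigroupoid on the vertices of $\Gamma$. If an edge from $v$ to $u$ lies over $a$, put $p_{uv}=(u,a,v)$ and $p_{vu}=(v,a^*,u)$. Let $K(\cM)$ be the inverse semigroup that Proposition~\ref{glue} associates with this labelling.

Any isomorphism $F\colon\cM\to\cM'$ induces an isomorphism of the underlying graphs. This lifts to an isomorphism of the covering trees, and the lift can be chosen to take a given vertex $v$ to any given vertex over $F(\bar v)$. Such a lift respects the labellings, so it induces an isomorphism $K(\cM)\to K(\cM')$.

For a $\lambda$-small inverse semigroup $T$ we define
\[
K_\lambda(T)=K(\cM(T)).
\]
We fix a root $r$ over $o$ and identify $T$ with $\pi(\cN_{rr})$. By Lemma~\ref{saturated}(2), the inclusion $T\subseteq K_\lambda(T)$ is independent of all choices, up to an isomorphism fixing $T$.

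An isomorphism $\phi\colon K_\lambda(T)\to K_\lambda(S)$ makes $K_\lambda(S)$ a joint enlargement of $S$ and $T$. It therefore gives an $(S,T)$-equivalence biset
\[
X_\phi=S\,K_\lambda(S)\,\phi(T),\qquad
x\cdot t=x\phi(t),\quad\langle x,y\rangle=xy^*,\quad[x,y]=\phi^{-1}(x^*y),
\]
on which $S$ acts by left multiplication.

\begin{theorem}\label{stable}
Let $S$ and $T$ be $\lambda$-small inverse semigroups.
\begin{enumerate}
\item $K_\lambda(S)$ is an inverse enlargement of $S$. If $|S|\le\mu$, then $|K_\lambda(S)|\le\mu^{<\lambda}$.
\item Every $(S,T)$-equivalence biset is isomorphic to $X_\phi$ for some isomorphism $\phi\colon K_\lambda(T)\to K_\lambda(S)$.
\item $S$ and $T$ are Morita equivalent if and only if $K_\lambda(S)\cong K_\lambda(T)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The first assertion is Proposition~\ref{glue}. The vertices of $\Gamma$ correspond to the finite reduced paths from $o$ in a graph with at most $\mu^{<\lambda}$ edges. So $\cN$ has at most $\mu^{<\lambda}$ arrows.

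(2) Let $X$ be an $(S,T)$-equivalence biset, and put $\cM=\cM(T)$. Since $X$ is a block over $T$, there is an isometry $f\colon X\to\cM_{ko}$ for some object $k$. As noted after Lemma~\ref{linking}, $f$ is an isomorphism of equivalence bisets along an isomorphism $\alpha\colon S\to\cM_{kk}$. By Lemma~\ref{saturated}(3), $\cM$ is saturated at $k$. Hence $\alpha$ extends to an isomorphism $\cM(S)\to\cM$, by Lemma~\ref{saturated}(2).

Lift this isomorphism to the covering trees. The root for $S$ goes to some vertex $v$ over $k$. The induced isomorphism $\psi\colon K_\lambda(S)\to K_\lambda(T)$ satisfies $\psi(s)=\pi(v,\alpha(s),v)$ for $s\in S$. By Proposition~\ref{glue}, the map $x\mapsto\pi(v,f(x),r)$ is an isomorphism of equivalence bisets from $X$ onto $\psi(S)K_\lambda(T)T$, where $S$ acts through $\psi$. Composing it with $\phi=\psi^{-1}$ gives $X\cong X_\phi$.

(3) This follows from (2) and the construction of $X_\phi$.
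\end{proof}

\begin{corollary}
If $S$ is $\lambda$-small, then $K_\lambda(S)$ is an enlargement of a $\lambda$-small inverse semigroup $T$ if and only if $T$ is Morita equivalent to $S$. Consequently, every set of pairwise Morita equivalent inverse semigroups has a common inverse enlargement.
\end{corollary}

\begin{proof}
The first assertion follows from Theorems~\ref{stable} and~\ref{joint}. For the second, take $\lambda$ larger than the cardinalities of all members of the set.
\end{proof}

\subsection{The size of a stabilization}

For a countable inverse monoid $S$, the semigroup $K_{\aleph_0}(S)$ is countable. For an arbitrary countable $S$, Theorem~\ref{stable} gives only $|K_{\aleph_1}(S)|\le2^{\aleph_0}$. We now show that this growth cannot be avoided.

\begin{theorem}\label{lower}
Let $\kappa\le\mu$ be infinite cardinals. There is a family of pairwise Morita equivalent $\kappa^+$-small inverse semigroups of cardinality $\mu$ such that any semigroup that is an enlargement of them all has at least $\mu^\kappa$ elements.
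\end{theorem}

\begin{proof}
For $\alpha<\kappa$ and $\beta<\mu$, let $Q_{\alpha\beta}$ be the lattice obtained by placing two mutually incomparable chains, of ordinal types $\alpha+1$ and $\kappa+\beta+1$, between a bottom $0$ and a top. These lattices are pairwise non-isomorphic. They are also \emph{rigid}, meaning that they have no non-trivial automorphisms.

For each function $f\colon\kappa\to\mu$, define a poset $P_f$ consisting of a least element $0$ and the following elements:
\begin{itemize}
\item disjoint chains $C_\alpha$ of type $\alpha+1$, for $\alpha<\kappa$, and an element $\ell$ above all of them;
\item chains $D_\alpha$ of type $\kappa+f(\alpha)+1$, for $\alpha<\kappa$, which share their least element $z$ and are otherwise disjoint;
\item for each $\alpha<\kappa$, an element $m_\alpha$ above $C_\alpha\cup D_\alpha$;
\item a separate copy of each $Q_{\alpha\beta}\setminus\{0\}$, and an element $t$ above all these copies.
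\end{itemize}
There are no other order relations. Write $c_\alpha$ for the top of $C_\alpha$, and note that $m_\alpha\dn\cong Q_{\alpha f(\alpha)}$.

The maximal elements $\ell$, $t$ and $m_\alpha$ form a cofinal set of size $\kappa$, and their principal ideals are lattices. Any two of them have a meet: $\ell\wedge m_\alpha=c_\alpha$, while $m_\alpha\wedge m_{\alpha'}=z$ for $\alpha\ne\alpha'$, and $t$ meets each of the others in $0$. It follows that $P_f$ is a meet-semilattice.

Up to isomorphism, the principal ideals of $P_f$ are $\ell\dn$, $t\dn$ and the principal ideals of the lattices $Q_{\alpha\beta}$. This list does not depend on $f$. All its members are rigid: a proper principal ideal of $Q_{\alpha\beta}$ is well-ordered, and removing the top and bottom from $\ell\dn$ or $t\dn$ leaves rigid, pairwise non-isomorphic connected components. Hence the semigroups $S_f=\Mu(P_f)$ have cardinality $|P_f|=\mu$ and are $\kappa^+$-small. They are Morita equivalent by Lemma~\ref{munn}.

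Let $W$ be an enlargement of every $S_f$. Fix a corresponding copy of each $S_f$ in $W$, and mark its elements with a superscript $f$. It suffices to show that the map $f\mapsto(\ell^f,z^f)\in W\times W$ is injective.

Suppose that $\ell^f=\ell^g$ and $z^f=z^g=z$, and fix $\alpha<\kappa$. By \eqref{corner}, the two copies of $\ell\dn$ are the same subposet of $E(W)$. By rigidity, $c_\alpha^f=c_\alpha^g$; call this idempotent $c$. Both $m=m_\alpha^f$ and $n=m_\alpha^g$ lie above $c$ and $z$. So the element $a=mnm$ satisfies $ac=c$ and $az=z$, and it belongs to $mWm=mS_fm$.

Thus $a$ is an isomorphism between principal ideals of $m\dn$ that fixes $c$ and $z$. The only principal ideal of $m\dn$ containing both $c$ and $z$ is $m\dn$ itself, which is rigid. Therefore $mnm=m$, and symmetrically $nmn=n$. It follows that $w\mapsto nwn$ is an isomorphism $mWm\to nWn$, with inverse $w\mapsto mwm$. Comparing idempotents gives $Q_{\alpha f(\alpha)}\cong Q_{\alpha g(\alpha)}$, whence $f(\alpha)=g(\alpha)$.
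\end{proof}

\begin{corollary}\label{optimal}
Let $\aleph_0\le\lambda\le\mu^+$. Every stabilization $K$ for the $\lambda$-small inverse semigroups of cardinality at most $\mu$ satisfies
\[
\sup_S|K(S)|\ge\mu^{<\lambda},
\]
and $K_\lambda$ attains this bound.
\end{corollary}

\begin{proof}
Considering an inverse monoid of cardinality $\mu$ shows that the supremum is at least $\mu$. This settles the case $\lambda=\aleph_0$. If $\kappa<\lambda$ is infinite, then $\kappa\le\mu$, and the semigroups $S_f$ of Theorem~\ref{lower} belong to the class. They all have isomorphic stabilizations, so any one $K(S_f)$ is an enlargement of them all. Hence $|K(S_f)|\ge\mu^\kappa$. The upper bound is Theorem~\ref{stable}(1).
\end{proof}

\section{Complements}\label{sec:comp}

For a stable $\sigma$-unital $C^*$-algebra, the Picard group is the group of outer automorphisms \cite[\S3]{BGR}. Theorem~\ref{stable} gives the corresponding result here.

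Let $\Pic(S)$ be the set of isomorphism classes of $(S,S)$-equivalence bisets. It is multiplied by the tensor product over $S$, whose inner products are
\[
\langle x\otimes y,x'\otimes y'\rangle=\langle x\langle y,y'\rangle,x'\rangle,\qquad
[x\otimes y,x'\otimes y']=[y,[x,x']y']
\]
\cite[Proposition~2.5]{S}. Call an automorphism $\phi$ of an inverse semigroup $K$ \emph{inner} if there is a bijection $\rho\colon K\to K$ with
\begin{equation}\label{inner}
\rho(a)\rho(b)^*=ab^*,\qquad\rho(a)^*\rho(b)=\phi(a^*b)\qquad(a,b\in K).
\end{equation}
When $K$ is a monoid, this says that $\rho$ is right multiplication by a unit $u$ and that $\phi(a)=u^*au$.

\begin{proposition}
Let $S$ be $\lambda$-small and put $K=K_\lambda(S)$. Then $\phi\mapsto X_\phi$ is a surjective homomorphism $\Aut(K)\to\Pic(S)$, and its kernel consists of the inner automorphisms.
\end{proposition}

\begin{proof}
For $x\in X_\phi$ and $y\in X_\psi$, the elements $x\phi(y)$ exhaust $X_{\phi\psi}$. Their inner products are
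\[
x\,\phi(yy'^*)\,x'^*\qquad\text{and}\qquad\psi^{-1}\bigl(y^*\phi^{-1}(x^*x')\,y'\bigr),
\]
which agree with those of the elements $x\otimes y$. By Lemma~\ref{isometry} and its dual, $X_\phi\otimes X_\psi\cong X_{\phi\psi}$. Also $X_{\mathrm{id}}=S$. The map is onto by Theorem~\ref{stable}(2).

Suppose that $\rho$ satisfies \eqref{inner}. Lemma~\ref{isometry}(3) and its dual give $\rho(ab)=a\rho(b)=\rho(a)\phi(b)$. So $\rho$ maps $S=SKS$ onto $SK\phi(S)$, and $S\cong X_\phi$.

Conversely, let $\iota\colon S\to X_\phi$ be an isomorphism of equivalence bisets. Let $a\in KS$, $s\in S$ and $b\in SK$ vary. The elements $asb$ exhaust $K$, and so do the elements $a\iota(s)\phi(b)$. Since $bb'^*$ and $a^*a'$ lie in $S$, we have
\begin{align*}
a\iota(s)\phi(b)\,\bigl(a'\iota(s')\phi(b')\bigr)^*&=a\,\iota(sbb'^*)\,\iota(s')^*a'^*=asb\,(a's'b')^*,\\
\bigl(a\iota(s)\phi(b)\bigr)^*a'\iota(s')\phi(b')&=\phi(b^*)\,\iota(s)^*\iota(a^*a's')\,\phi(b')=\phi\bigl((asb)^*a's'b'\bigr).
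\end{align*}
By the dual of Lemma~\ref{isometry}(2), the rule $\rho(asb)=a\iota(s)\phi(b)$ defines a bijection, and it satisfies \eqref{inner}.
\end{proof}

Theorem~\ref{joint} shows that the conjecture of \cite{FLS} does not need directedness. One might hope that, when $S$ and $T$ are directed, the enlargement can be chosen directed as well. A classical pair of long linear orders shows that it cannot.

\begin{proposition}
There are Morita equivalent directed inverse semigroups with no directed joint inverse enlargement.
\end{proposition}

\begin{proof}
Order $L=\omega_1\times\mathbb{Q}$ and $L'=(\omega_1\times\mathbb{Q}_{\ge0})\setminus\{(0,0)\}$ lexicographically. By Cantor's theorem, every principal ideal of either chain is isomorphic to $\mathbb{Q}_{\le0}$. So the directed inverse semigroups $\Mu(L)$ and $\Mu(L')$ are Morita equivalent.

Let $U$ be a directed joint inverse enlargement. Every principal ideal of $E(U)$ is a chain, so $E(U)$ is itself a chain. Both $L$ and $L'$ are initial segments of it. They are uncountable and their proper initial segments are countable, so they coincide. Thus there is an isomorphism $L\to L'$.

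By the usual closure argument, there is a countable $\delta>0$ such that this isomorphism maps the points of $L$ with first coordinate less than $\delta$ onto the points of $L'$ with the same property. The rest of $L'$ has a least element $(\delta,0)$, whereas the rest of $L$ has none. This is a contradiction.
\end{proof}

The class of $E$-unitary inverse semigroups behaves in the same way, already in the finite case. By \cite[Proposition~4.5]{FLS}, the $P$-semigroups of two McAlister triples $(G,X,Y)$ and $(G,X,Y')$ with the same $G$-poset $X$ are Morita equivalent.

\begin{proposition}
There are finite Morita equivalent $E$-unitary inverse semigroups with no $E$-unitary joint inverse enlargement.
\end{proposition}

\begin{proof}
Let $X$ be the poset with least element $0$, atoms $a,b,c,d,u,u'$, and four maximal elements
\[
p>a,b,u;\qquad p'>a,b,u';\qquad q>c,d,u;\qquad q'>c,d,u'.
\]
Let $G=\{1,g\}$ act on $X$, with $g$ exchanging $u\leftrightarrow u'$, $p\leftrightarrow p'$ and $q\leftrightarrow q'$, and fixing everything else. The order ideals $Y=p\dn\cup q\dn$ and $Y'=p\dn\cup {q'}\dn$ are semilattices that meet every orbit. They give Morita equivalent semigroups $S=P(G,X,Y)$ and $T=P(G,X,Y')$. The two maximal idempotents of $S$ meet in $u\ne0$, while those of $T$ meet in $0$.

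Suppose that $U$ is an $E$-unitary joint inverse enlargement, and identify $Y$ with $E(S)$. Then $0$ is the least idempotent of $U$, and $\sigma(s)=0s$ is the map from $U$ onto its maximum group image $0U0\cong G$. Since $U$ is $E$-unitary, an element $s$ is determined by $s^*s$ and $\sigma(s)$.

Let $s^*s=p$. If $\sigma(s)=1$, then $s=p$. If $\sigma(s)=g$, then $sa$ must be the element $(a,g)$ of $S$, so $a\le ss^*$. Likewise $b\le ss^*$. Hence $p\wedge ss^*$ lies above $a$ and $b$, and so equals $p$. Since $p$ and $ss^*$ have finite principal ideals of the same size, $ss^*=p$.

Thus $p$ is the only idempotent in its $\cD$-class in $U$, and the same argument applies to $q$. Each maximal idempotent of $T$ has a five-element principal ideal, so it is $\cD$-related to $p$ or to $q$. These two idempotents are therefore $p$ and $q$ themselves. Their meet is then both $u$ and $0$, a contradiction.
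\end{proof}

\end{document}
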